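\documentclass{article}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newcommand{\pa}{\partial}

\begin{document}

\title{Linear Symmetries of First Order ODEs from a Single Commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of a theorem of Cheb-Terrab and Kolokolnikov: for an ODE $y'=\Psi(x,y)$ with $\Psi_{yyy}\neq0$, a symmetry $[\xi=F(x),\ \eta=P(x)\,y+Q(x)]$ can be detected and computed by quadratures. These symmetries are exactly the vector fields commuting with two explicit fields $U$ and $V$. Write $[U,V]=aU+bV$. If $a$ or $b$ is non-constant, its level curves give the direction of the only possible symmetry. If both are constant, a symmetry always exists and is given by one formula.
\end{abstract}

\section{Introduction}

Lie's method integrates a first order ODE as soon as one non-trivial symmetry is known, but finding that symmetry is in general as hard as solving the ODE. The method becomes an algorithm when the search is confined to a suitable family of generators $\xi\,\pa_x+\eta\,\pa_y$. One such family is that of the {\it linear symmetries}
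\begin{equation}\label{lin}
\xi=F(x),\qquad \eta=P(x)\,y+Q(x),
\end{equation}
which is preserved by the {\it linear transformations}
\begin{equation}\label{tr}
t=f(x),\qquad u=p(x)\,y+q(x),\qquad f'p\neq0 .
\end{equation}

For Abel equations, the reduction to separable form by (\ref{tr}) goes back to Liouville and Appell (see \cite{kamke}). Chini \cite{chini} treated the equations $y'=f_n\,y^n+f_1\,y+f_0$ using transformations with $q=0$. Cheb-Terrab and Kolokolnikov \cite{CK} then proved that the problem is solvable by quadratures for every ODE
$$
y'=\Psi(x,y),\qquad \Psi_{yyy}\neq0 .
$$
Their proof has two stages. The first separates three cases, each with its own change of variables, in order to reach an ODE with a symmetry $[\xi=F(x),\ \eta=Q(x)]$. The second applies to the new ODE an algorithm of Cheb-Terrab and Roche \cite{CR}, which has two cases of its own and sets aside some degenerate equations.

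This paper proves the same theorem in one stage with two cases, working on the given ODE throughout. The proof rests on one observation: being a symmetry and being linear are together equivalent to commuting with two vector fields built from $\Psi$. Attaching such a frame to a geometric problem is Cartan's idea \cite{olver}, but no result of his theory is needed here. We use only Lie brackets and the integration of closed 1-forms in the plane.

The theorem is stated and proved in sec.\,\ref{main}. Symmetries with $\xi=0$ are discussed in sec.\,\ref{limit}, and three examples are worked out in sec.\,\ref{examples}. The conclusions relate the argument to earlier work.

\section{Linear symmetries and commuting vector fields}
\label{main}

Functions are smooth, or analytic, and all statements are local. We work near a generic point $(x_0,y_0)$, meaning that each of the finitely many expressions we test or divide by either vanishes identically near that point (written $=0$) or does not vanish at it (written $\neq0$). Such points form a dense open set. As in \cite{CK}, we take for granted that one can recognize when an expression vanishes identically.

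Let $T=\pa_x+\Psi\,\pa_y$. A vector field $X=\xi\,\pa_x+\eta\,\pa_y$ is a symmetry of $y'=\Psi$ when $[X,T]$ is a multiple of $T$. For a field of the form (\ref{lin}), this condition reads $[X,T]=-\xi'\,T$, that is,
\begin{equation}\label{det}
X\Psi=\eta_x+(P-\xi')\,\Psi .
\end{equation}

The class studied in \cite{CK} consists of the ODEs that become autonomous, $du/dt=G(u)$, in some variables (\ref{tr}):
\begin{equation}\label{class}
y'=\frac{f'}{p}\,G(py+q)-\frac{p'y+q'}{p}.
\end{equation}
Being autonomous means admitting the symmetry $\pa_t$, whose infinitesimals in the variables $x,y$ are
\begin{equation}\label{inf}
\xi=\frac1{f'},\qquad \eta=-\frac{p'y+q'}{f'p}.
\end{equation}
Every field (\ref{lin}) with $F\neq0$ has this form, with
\begin{equation}\label{fpq}
f=\int\frac{dx}{F},\qquad p=\exp\Bigl(-\int\frac PF\,dx\Bigr),\qquad q=-\int\frac{pQ}{F}\,dx .
\end{equation}
So an ODE belongs to the class (\ref{class}) if and only if it has a linear symmetry with $\xi\neq0$.

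\begin{theorem}[Cheb-Terrab and Kolokolnikov]\label{thm}
Let $\Psi_{yyy}\neq0$. Whether $y'=\Psi(x,y)$ is a member of the class {\rm(\ref{class})} can be decided from $\Psi$ by rational operations and differentiation. For a member, the infinitesimals {\rm(\ref{inf})} can be computed by quadratures.
\end{theorem}

\noindent{\bf Proof.} Since $\Psi_{yyy}\neq0$, also $\Psi_{yy}\neq0$. Put
$$
A=\frac{\Psi_{yy}}{\Psi_{yyy}},\qquad m=A\,\Psi_{yy},\qquad U=\frac1m\,T,\qquad V=A\,\pa_y .
$$
The fields $U$ and $V$ are independent at each point. Using $A\,m_y=(1+A_y)\,m$, we find
\begin{equation}\label{ab}
[U,V]=aU+bV,\qquad a=1+A_y,\qquad b=\frac{A_x+\Psi A_y-A\Psi_y}{mA}.
\end{equation}
We first show that
\begin{quote}
$(*)$\ \ {\it the linear symmetries are exactly the fields $X$ that commute with $U$ and $V$, and they satisfy $Xa=Xb=0$.}
\end{quote}

Let $X$ be a linear symmetry. The function $\eta_x$ is linear in $y$, and $[\pa_y,X]=P\,\pa_y$. Hence differentiating (\ref{det}) two and three times in $y$ gives
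$$
X\Psi_{yy}=-(\xi'+P)\,\Psi_{yy},\qquad X\Psi_{yyy}=-(\xi'+2P)\,\Psi_{yyy}.
$$
Thus $XA=PA$ and $Xm=-\xi'm$. Together with $[X,\pa_y]=-P\,\pa_y$ and $[X,T]=-\xi'\,T$, these give $[X,V]=[X,U]=0$.

Conversely, let $X$ commute with $U$ and $V$. It then commutes with $[U,V]=aU+bV$, so $Xa=Xb=0$. It is a symmetry because $[X,U]=0$. The two components of $[X,V]=0$ are
$$
\xi_y=0,\qquad \xi A_x+\eta A_y=A\,\eta_y ,
$$
and the $y$-derivative of the second is $Xa=A\,\eta_{yy}$. Hence $\xi_y=\eta_{yy}=0$, and $(*)$ is proved.

\subsubsection*{\underline{Case $a$ or $b$ non-constant}}

Let $I$ be a non-constant one of $a,b$. By $(*)$, a linear symmetry satisfies $\xi I_x+\eta I_y=0$. One with $\xi\neq0$ can therefore exist only if $I_y\neq0$, and it must have
$$
\eta=\xi\,v,\qquad v=-\frac{I_x}{I_y}.
$$
This $\eta$ is linear in $y$ exactly when $v_{yy}=0$. In that event $\Psi-v\neq0$, because $\Psi_{yy}\neq0$, and (\ref{det}) becomes
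$$
\frac{\xi'}{\xi}=c,\qquad c=\frac{v_x+\Psi v_y-\Psi_x-v\,\Psi_y}{\Psi-v}.
$$
So the ODE belongs to the class if and only if
\begin{equation}\label{test}
I_y\neq0,\qquad v_{yy}=0,\qquad c_y=0,
\end{equation}
and the infinitesimals are then $\xi=\exp\int c\,dx$ and $\eta=\xi\,v$.

\subsubsection*{\underline{Case $a$ and $b$ constant}}

Here the ODE always belongs to the class. A pair of equations $Uz=\lambda$, $Vz=\mu$ for a function $z$ says that $dz=\sigma$, where $\sigma=\lambda m\,dx+\mu\,(dy-\Psi\,dx)/A$. By (\ref{ab}),
$$
d\sigma(U,V)=U\mu-V\lambda-a\lambda-b\mu .
$$
When this vanishes, $\sigma$ is closed and $z$ is obtained by quadratures. It vanishes for each of the following two pairs, taken in turn:
\begin{equation}\label{hs}
Uh=-b,\quad Vh=a;\qquad\qquad Us=0,\quad Vs=e^{-h}.
\end{equation}
Compute $h$ and $s$ in this way, with $s(x_0,y_0)=0$, and set
\begin{equation}\label{X}
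X=U+wZ,\qquad w=e^hs,\qquad Z=aU+bV .
\end{equation}
We have $Uw=-bw$ and $Vw=aw+1$ by (\ref{hs}). We also have $[U,Z]=bZ$ and $[V,Z]=-aZ$ by (\ref{ab}). Therefore
$$
[U,X]=(Uw+bw)\,Z=0,\qquad [V,X]=(-1+Vw-aw)\,Z=0 .
$$
By $(*)$, $X$ is a linear symmetry. At $(x_0,y_0)$ it equals $U$, so $\xi\neq0$. This proves the theorem. \hfill\rule{1ex}{1ex}

\subsection{The limiting case $\xi=0$}
\label{limit}

In \cite{CK}, symmetries with $\xi=0$ are allowed as a limit of (\ref{inf}). We check that they add no ODE to the class and that the formulas above produce them too.

Suppose that $a$ is constant and $b_y=0$. Differentiating the identity $b\,mA=A_x+\Psi A_y-A\Psi_y$ in $y$ gives $b\,(2a-1)\,m=-m$, so
\begin{equation}\label{rel}
b\,(1-2a)=1 .
\end{equation}
Now let $X=\eta\,\pa_y$ be a non-zero linear symmetry. From $Xm=-\xi'm=0$ and $Xb=0$ we get $m_y=b_y=0$. Then $a=A\,m_y/m=0$, and $b=1$ by (\ref{rel}). The ODE thus falls under the constant case and is a member of (\ref{class}).

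In the constant case, adding a constant to $s$ in (\ref{X}) shows that $e^hZ$ is a second linear symmetry. It is independent of (\ref{X}) at $(x_0,y_0)$, since $b\neq0$ by (\ref{rel}). A field commuting with $U$ and $V$ is invariant under their flows, and so is determined by its value at one point. Hence these two fields span all the linear symmetries. For $a=0$, the one with $\xi=0$ is $e^hZ=e^hV$.

\subsection{Examples}
\label{examples}

1. Kamke's example 128, also treated in \cite{CK}, is
$$
xy'+\alpha y=\phi(x)\,g(x^\alpha y),
$$
with $\alpha$ constant. Here $a=1+K'(x^\alpha y)$, where $K=g''/g'''$. If $K''\neq0$ we take $I=a$ and find
$$
v=-\frac{\alpha y}{x},\qquad c=\frac{1-\alpha}{x}-\frac{\phi'}{\phi}.
$$
The conditions (\ref{test}) hold, and $\xi=x^{1-\alpha}/\phi$, $\eta=-\alpha\,x^{-\alpha}y/\phi$.

\medskip\noindent
2. For the Chini equation $y'=y^n+\delta(x)$, with $n\neq0,1,2$ and $\delta\neq0$,
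$$
a=\frac{n-1}{n-2},\qquad b=\frac{n-2}{n}\Bigl(\frac{\delta}{(n-1)\,y^{n}}-1\Bigr).
$$
Taking $I=b$ and writing $k=\delta'/(n\delta)$, we obtain
$$
v=ky,\qquad c=(1-n)\,k+\frac{\bigl(k'-(n-1)\,k^2\bigr)\,y}{y^n+\delta-ky}.
$$
The ODE is in the class precisely when $k'=(n-1)\,k^2$, that is, when $\delta^{(1-n)/n}$ is linear in $x$. In that case $\xi=\delta^{(1-n)/n}$ and $\eta=\xi ky$.

\medskip\noindent
3. For $y'=\alpha(x)\,y\ln y+\gamma(x)\,y$, with $\alpha\neq0$, we have $A=-y$, $m=-\alpha$, $a=0$ and $b=1$. Equations (\ref{hs}) give
$$
h=\int\alpha\,dx,\qquad s=e^{-h}(\phi-\ln y),\qquad \mbox{where}\quad \phi=e^h\int\gamma\,e^{-h}\,dx ,
$$
and (\ref{X}) becomes $X=-(\pa_x+\phi'\,y\,\pa_y)/\alpha$. The first stage of \cite{CK} turns this ODE into a linear one, a degenerate case for the second stage. Here it needs no separate treatment.

\section{Conclusions}

For $\Psi_{yyy}\neq0$, membership in the class (\ref{class}) is read off from the commutator (\ref{ab}): either $a$ and $b$ are constant, or the conditions (\ref{test}) hold. The test involves no integration. The symmetry, and through (\ref{fpq}) the transformation to autonomous form, follow by quadratures without inverting any map. For Riccati equations the frame is undefined, and they lie outside the theorem here as they do in \cite{CK}.

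Several ingredients come from earlier work. The quotient $A$ is taken from \cite{CK}, and for $I=a$ our $v$ is, up to sign, the ratio $A_{xy}/A_{yy}$ used there when $A_{yy}\neq0$. Reading $\eta/\xi$ from an invariant and then $\xi$ from the determining equation is the device of \cite{CR}. The alternative between constant and non-constant structure functions is standard in Cartan's method \cite{olver}, and the constant case is an explicit instance of Lie's integration by quadratures with a solvable algebra.

Moving coframes were applied to first order equations by Tryhuk and Dlouh\'y \cite{TD} and by Tryhuk \cite{tryhuk}, for the transformations (\ref{tr}) with $q=0$. Shurygin \cite{shurygin} computed differential invariants under all transformations (\ref{tr}) when $\Psi$ is a polynomial in $y$ of degree 3, 4 or 5. An operator of the same shape as $V$ occurs for third order ODEs in \cite{aldweik}. The contribution of the present paper is the characterization $(*)$ for arbitrary $\Psi$, together with the formula (\ref{X}). These two replace the changes of variables and the second algorithm of the original proof.

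\end{document}
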